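# A Short Proof of the Computational Power of Benenson Automata

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Benenson automaton models a molecular computer in which a restriction enzyme repeatedly shortens a DNA molecule, by amounts that depend on which inputs are present. Soloveichik and Winfree showed that, with logarithmic sticky ends and constant cutting range, these automata compute all Boolean functions, and that with state strings of polynomial length they compute exactly the functions having log-depth circuits. We give a short, self-contained proof of both results. The automaton keeps its state in the position of the cut modulo 5, so that concatenating strings multiplies permutations. A circuit is then turned into a state string by one substitution rule, with no branching program in between. The converse follows from one recurrence. The construction also lowers the cutting range from 9 to 6, which is optimal for log-depth circuits unless $\mathrm{NC}^1=\mathrm{ACC}^0$.

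## 1 Introduction

A drug that diagnoses a cell before acting on it must carry out a computation with molecules. Benenson et al. [3] demonstrated such a computation *in vitro*. In their system a long *state molecule* exposes a short single-stranded *sticky end*. A matching *rule molecule* binds there and directs an enzyme to cut off a prescribed number of bases, which exposes the next sticky end. The inputs control which rule molecules are available, and the output is released if the cutting reaches a designated point.

Soloveichik and Winfree [7] formalized this process and determined its power. Their proof, the only one we know of, simulates a circuit in three stages. First, Barrington's theorem [1] is invoked to replace the circuit by a branching program of width 5. Second, every node of the program is given a segment of the state string, which encodes a variable and the distances to the successors of the node. Third, since a segment is longer than any one cut, jumps between segments are emulated by a countdown: a cut deliberately misaligns the sticky end, and the misalignment drops by one at each segment boundary until the target is reached.

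Here we show that nodes, jumps and the countdown can all be dispensed with. Let the default cut remove five symbols, and regard the position of the cut modulo 5 as the state. An ordinary symbol then rotates the five states, and a marked block permutes three of them when an input bit is 1. In particular, padding a word on both sides conjugates its permutation. This is enough to carry out a commutator argument on the state string itself. For the converse, we replace the composition of transition tables in [7] by a recurrence on the cut that crosses the middle of an interval. Neither direction quotes any outside result.

Several ingredients come from earlier work. Computing a conjunction by a commutator in a nonsolvable group is Barrington's idea [1]; we use it with 3-cycles and verify the one identity that we need. Encoding a state by the offset of a cut goes back to the finite automata of Benenson et al. [4]. Marker symbols and input-independent default cuts are used in [7]. Reading a sequence of forward steps as a permutation of residues is familiar from the mathematics of juggling [5], where our basic block is the pattern 663. The halving argument is in the style of Savitch [6]. Our contribution is the direct translation of circuits into strings that these ideas make possible.

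## 2 The Model

We use the definitions of [7], including the assumption that the fixed alphabet $\Sigma$ has at least three symbols. We call three of them $0$, $1$ and $\#$. For a string $u$, let $u[j]$ denote $u$ with its first $j$ symbols removed. We refer to $j$ as a *position*.

**Definition 1** *An $(S,D,L)$-Benenson automaton on $n\ge1$ inputs is a state string $\sigma\in\Sigma^L$ together with a set $\mathcal R$ of cutting rules $(i,b,\omega,d)$, where $1\le i\le n$, $b\in\{0,1\}$, $\omega\in\Sigma^S$ and $1\le d\le D$. We call $S$ the sticky end size and $D$ the cutting range.*

**Definition 2** *For an input $x\in\{0,1\}^n$ and a string $u$, we write $u\to_x u[d]$ if $d\le|u|$ and $\mathcal R$ contains a rule $(i,x_i,\omega,d)$ such that $\omega$ is a prefix of $u$. We write $\to_x^*$ for a sequence of zero or more such cuts.*

**Definition 3** *The automaton is* deterministic *if any two rules $(i,b,\omega,d)$ and $(i',b',\omega,d')$ with $d\ne d'$ satisfy $i=i'$ and $b\ne b'$. A deterministic automaton* computes *$f:\{0,1\}^n\to\{0,1\}$ if there is a position $p$, $0\le p\le L$, such that for every $x$ we have $\sigma\to_x^*\sigma[p]$ exactly when $f(x)=1$.*

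Circuits consist of AND, OR and NOT gates of fan-in at most 2. Families of circuits and of automata are non-uniform, and logarithms are to base 2.

## 3 The Characterization

The following statements are Theorems 6 and 7 and Corollary 8 of [7], with explicit values for $S$ and $D$. Section 4 proves the first.

**Theorem 4**

(a) *Every $f:\{0,1\}^n\to\{0,1\}$ is computed by an $(S,6,L)$-Benenson automaton with $S\le\log n+8$.*

(b) *For a family of functions with circuits of depth $O(\log n)$, these automata can be chosen with $L=\mathrm{poly}(n)$.*

Section 5 proves the converse of part (b).

**Theorem 5** *A family of functions computed by $(O(\log n),O(1),\mathrm{poly}(n))$-Benenson automata has circuits of depth $O(\log n)$.*

**Corollary 6** *The families computed by $(O(\log n),O(1),\mathrm{poly}(n))$-Benenson automata are exactly those with circuits of depth $O(\log n)$, that is, the class $\mathrm{NC}^1$.*

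## 4 Simulating Circuits

We first fix a set of cutting rules that depends only on $n$, and observe that under these rules words behave like permutations. We then write down the word for a given circuit.

### 4.1 Words as Permutations

Let $S$ be the least multiple of 5 with $2^{S-3}>n$, so that $5\le S\le\log n+8$. For $0\le i\le n$, let $\langle i\rangle$ be $i$ written with exactly $S-3$ binary digits. The index $0$ stands for the constant $x_0=1$. The cutting rules are these:

| The sticky end | Length of the cut |
|---|---|
| begins with $\#\#\#\langle i\rangle$ or $\#\#\langle i\rangle$, and $x_i=1$ | 6 |
| begins with $\#\langle i\rangle$, and $x_i=1$ | 3 |
| in all other cases | 5 |

A sticky end $\omega$ begins with at most one word of the form $\#^k\langle i\rangle$, so its cut depends on at most one input bit. Formally, we give $\omega$ exactly two rules, $(i,0,\omega,d_0)$ and $(i,1,\omega,d_1)$, taking $i=1$ and $d_0=d_1$ when the cut does not depend on the input. These rules are deterministic and have range 6.

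Fix an input $x$. We say that a word $w$ *acts as* a permutation $\pi$ of $\{0,1,2,3,4\}$ if

$$(wz)[r]\;\to_x^*\;z[\pi(r)]\qquad\text{for all } r\in\{0,\dots,4\}\text{ and all } z \text{ with }|z|\ge S-1 .$$

That is, cutting that begins $r$ symbols past the start of $w$ arrives $\pi(r)$ symbols past its end. The condition on $z$ ensures that every position inside $w$ has a full sticky end. We multiply permutations from left to right, and put

$$\rho:r\mapsto r-1 \pmod 5,\qquad \gamma=(0\;1\;2),\qquad B_i=\#\#\#\langle i\rangle .$$

**Lemma 7**

(a) *If $u$ acts as $\pi$ and $v$ acts as $\pi'$, then $uv$ acts as $\pi\pi'$.*

(b) *The symbol $0$ acts as $\rho$.*

(c) *The block $B_i$ acts as $\gamma^{x_i}$.*

**Proof.** (a) We have $(uvz)[r]\to_x^*(vz)[\pi(r)]\to_x^*z[\pi'(\pi(r))]$.

(b) For $r\ge1$ we have $(0z)[r]=z[r-1]$. For $r=0$, a cut of length 5 gives $z[4]$.

(c) One cut takes positions $0,1,2$ to $5,6,7$ if $x_i=0$, and to $6,7,5$ if $x_i=1$. So after at most one cut, each starting position $r\in\{0,\dots,4\}$ has become a position between 3 and 7 that is congruent to $\gamma^{x_i}(r)$ modulo 5. From position 3 on, the block contains no $\#$, so all further cuts made inside it have length 5. As $|B_i|=S$ is a multiple of 5, we arrive at position $S+\gamma^{x_i}(r)$. ∎

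### 4.2 Circuits as Words

It suffices to treat circuits of NAND gates, written $g\uparrow h$. Indeed,

$$\neg g=g\uparrow g,\qquad g\wedge h=(g\uparrow h)\uparrow(g\uparrow h),\qquad g\vee h=(g\uparrow g)\uparrow(h\uparrow h),$$

so converting a circuit at most doubles its depth. We assign a word to each input and each gate by

$$W(x_i)=B_i,\qquad W(g\uparrow h)=B_0\,VVUVUU,$$

$$\text{where}\quad U=0000\,W(g)\,0\quad\text{and}\quad V=0\,W(h)\,0000 .$$

In exponents, a gate stands for its value on the input $x$.

**Lemma 8** *For every input $x$ and every gate $g$, the word $W(g)$ acts as $\gamma^{g}$.*

**Proof.** We use induction on depth, starting from Lemma 7(c). Consider a gate $g\uparrow h$. The conjugate $\rho^k\gamma\rho^{-k}$ is the cycle $(k\;\,k{+}1\;\,k{+}2)$, with entries modulo 5. By Lemma 7 and $\rho^5=1$, the word $U$ therefore acts as $\alpha^g$ and $V$ acts as $\beta^h$, where

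$$\alpha=(4\;0\;1),\qquad\beta=(1\;2\;3).$$

The square of a 3-cycle is its inverse, so $VVUVUU$ acts as the left side of

$$\beta^{-h}\alpha^{g}\beta^{h}\alpha^{-g}=\gamma^{-gh}.\tag{1}$$

If $g=0$ or $h=0$, both sides of (1) are the identity. If $g=h=1$, following the five points gives

$$01234\;\xrightarrow{\ \beta^{-1}\ }\;03124\;\xrightarrow{\ \alpha\ }\;13420\;\xrightarrow{\ \beta\ }\;21430\;\xrightarrow{\ \alpha^{-1}\ }\;20134,$$

which is $\gamma^{-1}$. This proves (1). Since $B_0$ acts as $\gamma$, the word $W(g\uparrow h)$ acts as $\gamma^{1-gh}$, as required. ∎

**Proof of Theorem 4.** Every $f$ has a circuit, for instance its disjunctive normal form. Take a NAND circuit for $f$, of depth $c$, and let $W$ be the word of its output gate. Put

$$\sigma=W\,0^{S-1},\qquad p=|W|+1 .$$

By Lemma 8, the cutting reaches position $|W|+\gamma^{f(x)}(0)=|W|+f(x)$. There it stops, since fewer than $S$ symbols remain. The automaton is deterministic, so it reaches $p$ exactly when $f(x)=1$. This proves (a).

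Let $\lambda_c$ be the largest length of $W(g)$ for a gate of depth at most $c$. Then $\lambda_0=S$ and $\lambda_c\le S+6(\lambda_{c-1}+5)$. Since $S\ge5$, induction gives $\lambda_c\le3S\cdot6^c-2S$. Hence $L\le3S\cdot6^c$, which is polynomial in $n$ when $c=O(\log n)$. This proves (b). ∎

### 4.3 Shorter State Strings

Theorem 4 is now proved. For comparison with [7, Corollary 14], which has $D=9$ and $L=O(4^CS)$ for AND/OR/NOT circuits of depth $C$, we note that the same rules achieve this length too.

Instead of inverting by repetition, keep two words $W_+(g)$ and $W_-(g)$, acting as $\gamma^{g}$ and $\gamma^{-g}$. Let $U_\pm$ and $V_\pm$ be $W_\pm(g)$ and $W_\pm(h)$, padded as before, and set

$$W_+(x_i)=B_i,\qquad W_-(x_i)=B_iB_i,\qquad W_\pm(\neg g)=W_\pm(x_0)\,W_\mp(g),$$

$$W_+(g\wedge h)=U_+V_-U_-V_+,\qquad W_-(g\wedge h)=V_-U_+V_+U_- .$$

These words act as claimed by Lemma 7, identity (1) and its inverse. Treat OR by De Morgan's law. The lengths then satisfy $\lambda_0=2S$ and

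$$\lambda_C\le 2S+4(\lambda_{C-1}+2S+5)\le4\lambda_{C-1}+14S,$$

so $\lambda_C\le7S\cdot4^C-5S$. Using $W_+$ in place of $W$, we obtain:

**Corollary 9** *A function with a circuit of depth $C$ is computed by an $(S,6,L)$-Benenson automaton with $S\le\log n+8$ and $L\le7S\cdot4^C$.*

## 5 Simulating Automata by Shallow Circuits

Theorem 5 is the case $D=O(1)$, $L=\mathrm{poly}(n)$ of the following lemma.

**Lemma 10** *A function of $n$ inputs computed by an $(S,D,L)$-Benenson automaton has a circuit of depth $O(\log(2n)+\log(2D)\log(2L))$ and size $O(nDL+D^2L^2)$.*

**Proof.** For positions $a<b$ with $b-a\le D$, let $E(a,b)$ be the truth value of $\sigma[a]\to_x\sigma[b]$. The sticky end at $a$ does not depend on $x$. So $E(a,b)$ is an OR of at most $2n$ literals, one for each rule with that sticky end and length $b-a$. (An empty OR is $0$.) It has depth $O(\log(2n))$ and size $O(n)$.

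For $j\le k$, let $R(j,k)$ be the truth value of $\sigma[j]\to_x^*\sigma[k]$. Thus $R(j,j)=1$, and the automaton computes $R(0,p)$. For $j<k$, put $m=\lfloor(j+k)/2\rfloor$. Any sequence of cuts from $j$ to $k$ contains a cut from a position at most $m$ to a position greater than $m$. Hence

$$R(j,k)=\bigvee_{\substack{j\le a\le m<b\le k\\ b-a\le D}}R(j,a)\wedge E(a,b)\wedge R(b,k).$$

This OR has at most $D^2$ terms, so it adds depth $O(\log(2D))$. Both $a-j$ and $k-b$ are at most $(k-j)/2$, so the recursion has at most $\log(2L)$ levels. For the size, there are at most $DL$ values $E(a,b)$, and at most $(L+1)^2$ values $R(j,k)$, each of the latter costing $O(D^2)$ gates. ∎

For $D=O(\log n)$ and $L=\mathrm{poly}(n)$, the lemma gives polynomial size and depth $O(\log n\log\log n)$. This recovers the bound in [7] for logarithmic cutting range.

The term $\log(2n)$ is necessary. Definition 3 lets one sticky end read many inputs if all its rules cut equally far, so a $(1,1,1)$-automaton can compute the OR of $n$ bits. The corresponding bound in [7, Lemma 17] omits this term, which does not affect the theorem.

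## 6 Discussion

The simulation of circuits rests on three facts: concatenation multiplies permutations, padding conjugates them, and a commutator of two shifted copies of a 3-cycle is the inverse of that 3-cycle.

Soloveichik and Winfree suggested that their constants might be reduced. For the cutting range in Theorem 4(b), the value 6 appears to be the limit. Recall that $\mathrm{ACC}^0$ consists of the families with polynomial-size, constant-depth circuits of NOT gates and unbounded fan-in AND, OR and $\mathrm{MOD}_q$ gates, for some fixed $q$. We use a theorem of Barrington and Thérien [2]: if every subgroup of a fixed finite monoid is solvable, then the product of a sequence of its elements can be computed in $\mathrm{ACC}^0$. Nothing above depends on this result.

**Proposition 11** *A family computed by Benenson automata with $D\le5$ and $L=\mathrm{poly}(n)$ lies in $\mathrm{ACC}^0$, whatever the sticky end size.*

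**Proof.** Associate with each position $j$ a partial map $\tau_j$ of $\{0,\dots,4\}$. It sends $r$ to $r-1$ for $r\ge1$. It sends $0$ to $d-1$ if a cut of length $d$ applies at $j$, and is undefined at $0$ if no cut applies. The values $E(j,j+d)$ determine $\tau_j$ in constant depth with unbounded fan-in. By induction on $j$, the product $\tau_0\cdots\tau_{j-1}$ sends $0$ to the distance from $j$ to the first visited position that is at least $j$, and is undefined at $0$ if there is none. So the automaton accepts exactly when $\tau_0\cdots\tau_{p-1}$ fixes $0$.

Consider a subgroup of the monoid generated by the six possible maps. It acts faithfully by permutations on the image of its identity element. If that image has at most four points, the subgroup embeds in the symmetric group on four points and is solvable. Otherwise its elements are bijections of all five points, and hence products of bijective generators. The only such generator is $\rho$, so the subgroup is cyclic. The theorem of [2] now applies. ∎

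Thus cutting range 6 suffices for all of $\mathrm{NC}^1$ with state strings of polynomial length, while range 5 does not unless $\mathrm{NC}^1=\mathrm{ACC}^0$.

We have not tried to minimize the sticky end size, or the number of rules that read each input, both of which are optimized in [7]. Like that paper, we assume error-free cutting. In our construction a single misplaced cut changes the state, and it would be interesting to know whether similarly short constructions can tolerate such errors.
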